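\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mbA}{\mathbb A}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
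\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[Rigidity via a singular hyperplane section]{A short proof of the rigidity of the symmetric manifolds associated to composition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Fu and Li proved that the smooth hyperplane sections of
$$\Lag(3,6),\quad \Gr(3,6),\quad \mathbb S_6,\quad E_7/P_7$$
are rigid in smooth projective families. We give a shorter proof. In place of their reduction to a family of surfaces, we compare Hilbert polynomials to show that a non-trivial smooth specialization would be isomorphic to a singular hyperplane section.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\mbC$. We call a projective manifold $X$ \emph{rigid} if a smooth projective family over a connected base that has $X$ as a fiber has no other fiber, up to isomorphism. The basic examples come from a series of papers by Hwang and Mok; the exception below was found by Pasquier and Perrin \cite{PP}.

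\begin{thm}[\textit{cf.} \cite{HM98, HM05}]\label{t.HM}
Every rational homogeneous variety of Picard number $1$ other than $B_3/P_2$ is rigid.
\end{thm}

Their method is to follow, along a degeneration, the variety of minimal rational tangents (VMRT). For the varieties considered here, it consists of the tangent directions of the lines through a general point.

This paper concerns four non-homogeneous varieties. The complex composition algebras $\mbA=\mbC$, $\mbC\oplus\mbC$, $\mathbb H_\mbC$, $\mathbb O_\mbC$ correspond to the homogeneous varieties
$$S(\mbA)=\Lag(3,6),\quad \Gr(3,6),\quad \mathbb S_6,\quad E_7/P_7 .$$
A smooth hyperplane section $X(\mbA)$ of $S(\mbA)$ has Picard number $1$ and is an equivariant completion of the symmetric space $\SL_3(\mbA)/\SO_3(\mbA)$ (\textit{cf.} \cite{R10}). Our aim is a short proof of the following theorem of Chen, Fu and Li \cite{CFL}.

\begin{thm}\label{t.main}
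The manifold $X(\mbA)$ is rigid for each of the four complex composition algebras $\mbA$.
\end{thm}

As noted in \cite{CFL}, Mukai's classification settles the case $\mbA=\mbC$. For the other algebras, let $M$ be a smooth specialization of $X(\mbA)$ with $M\not\simeq X(\mbA)$. Using a count of vector fields as in \cite{Par}, Kim and Park \cite{KP} showed for $\mathbb H_\mbC$ and $\mathbb O_\mbC$ that $M$ must be an equivariant compactification of a vector group. This was extended to $\mbC\oplus\mbC$ in \cite{CFL}; see \cite{Liu} for a local form of the same alternative. The main difficulty is to exclude such a compactification. The only proof we know of is that of \cite{CFL}. It cuts out a family of surfaces by a family of tori, determines the central surface by means of an $\mathfrak S_3$-action and the classification of $\mathbb G_a^2$-surfaces, and then shows that an involution of the family cannot preserve the Mori cone of that surface.

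We identify $M$ itself instead. The vector group is the space $V$ of traceless Hermitian $3\times3$ matrices over $\mbA$, and $V$ is also an open subset of a \emph{singular} hyperplane section $Z$ of $S(\mbA)$. The resulting birational map $M\dashrightarrow Z$ sends a general line to a line, so it embeds the homogeneous coordinate ring of $Z$ in the section ring of the ample generator of $\Pic(M)$. Both rings have the Hilbert polynomial of $X(\mbA)$. Hence $M\simeq Z$, which is absurd.

This step (Lemma~\ref{l.Z} and Proposition~\ref{p.identify}) replaces the whole reduction to surfaces. We also reprove the steps that precede it, without the Cartan--Fubini extension theorem or the classification of varieties with non-zero prolongation. No result of \cite{CFL}, \cite{FL} or \cite{KP} is used. Like \cite{CFL}, we rely on the local rigidity of $X(\mbA)$, on Mukai's classification when $\mbA=\mbC$, and on Theorem~\ref{t.HM} or a classification of threefolds to recognize the space of lines through a point.

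\section{Hyperplane sections associated to composition algebras}

\subsection{Jordan algebras and the symmetric variety}\label{s.facts}

We recall some classical facts, for which we refer to \cite{LM}. Put $a=\dim\mbA$ and $n=3a+2$. Let $J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\mbA$, with its trace form $\langle A,B\rangle=\tr(A\circ B)$. The traceless matrices form a subspace $V$ of dimension $n$, on which this form is non-degenerate. The comatrix
$$\com(A)=A^2-\tr(A)A+\tfrac12\left(\tr(A)^2-\tr(A^2)\right)\Id$$
and the determinant satisfy
\begin{gather}
\com(\com A)=\det(A)A,\qquad \det(\com A)=\det(A)^2,\label{e.com}\\
\det(A+zB)=\det A+z\langle\com A,B\rangle+z^2\langle A,\com B\rangle+z^3\det B.\label{e.det}
\end{gather}
The variety $S=S(\mbA)$ is the closure of the image of
$$\Phi\colon J\longrightarrow\mbP(\mbC\oplus J\oplus J\oplus\mbC),\qquad A\longmapsto[1:A:\com A:\det A].$$
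Its Picard group is generated by $\mcO(1)$, and $-K_S=\mcO(2a+2)$. The lines through a point of $S$ form the Severi variety $\{\com=0\}\subset\mbP J$, of dimension $2a$. The smooth hyperplane sections of $S$ are all projectively equivalent, and so are those of the Severi variety. In particular, the lines through a general point of $X=X(\mbA)$ form a variety projectively equivalent to
$$C=\{[v]\in\mbP V\mid\com v=0\}.$$

Let $\SO_3(\mbA)$ be the identity component of $\Aut(J)$. It preserves the trace form and acts irreducibly on $V$, and $C$ is its closed orbit in $\mbP V$. Thus $C$ spans $\mbP V$, and $H^0(C,\mcO(1))=V^*$ by the Borel--Weil theorem. By \cite[Theorem 1.1]{BFM} and \cite[Theorems 2 and 3]{R10}, we have
\begin{equation}\label{e.TX}
H^1(X,T_X)=0,\qquad h^0(X,T_X)=\dim\SL_3(\mbA)=n+\dim\SO_3(\mbA).
\end{equation}

\subsection{The variety of lines through a general point}

Assume in this subsection that $a\geq2$. Then $-K_C=\mcO(i)$, with the following data (in Bourbaki's numbering).
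\begin{center}
\begin{tabular}{|c|ccc|}
\hline
$a$ & $2$ & $4$ & $8$\\ \hline
type of $\SO_3(\mbA)$ & $A_2$ & $C_3$ & $F_4$\\
$C$ & $\mbP T^*_{\mbP^2}$ & $C_3/P_2$ & $F_4/P_4$\\
$i$ & $2$ & $5$ & $11$\\ \hline
\end{tabular}
\end{center}
Let $\hat C\subset V\setminus\{0\}$ be the cone over $C$. In each case $H^0(C,T_C)=\so_3(\mbA)$ by \cite{Dem}, so the Lie algebra of the linear automorphism group of $\hat C$ is
\begin{equation}\label{e.g}
\fg:=\{\psi\in\mathfrak{gl}(V)\mid\psi(v)\in T_v\hat C\text{ for all }v\in\hat C\}=\so_3(\mbA)\oplus\mbC\Id.
\end{equation}

The next two lemmas are known (see \cite[Proposition 2.6]{Hw01} and \cite[Lemma 2.12]{FL} for the first, and \textit{cf.} \cite[Section 3]{KP} for the second). We give direct proofs.

\begin{lem}\label{l.tangent}
The bivectors $v\wedge w$ with $v\in\hat C$ and $w\in T_v\hat C$ span $\wedge^2V$.
\end{lem}

\begin{proof}
Let $\Sigma$ be their span. The matrices of $V$ supported in the upper left $2\times2$ block form a non-degenerate subspace of dimension $a+1\geq3$, on which $\com A=\diag(0,0,-\frac12\langle A,A\rangle)$. Choose a non-degenerate $3$-dimensional subspace $P$ of it. Then $C\cap\mbP P$ is a smooth conic, and its tangent lines span $\wedge^2P$. Hence $\Sigma$ contains $v\wedge v'$ for some $v,v'\in\hat C$ with $\langle v,v'\rangle\neq0$.

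By the Bruhat decomposition, every $\SO_3(\mbA)$-orbit in $C\times C$ contains a pair consisting of the highest weight line and an extremal weight line. These lines are orthogonal unless their weights are opposite. So the non-orthogonal pairs form a single dense orbit. As $\Sigma$ is invariant and closed, it contains $v\wedge v'$ for all $v,v'\in\hat C$, and these bivectors span $\wedge^2V$.
\end{proof}

\begin{lem}\label{l.prolong}
Let $k\geq2$, and let $\beta\colon V^k\to V$ be a symmetric multilinear map with $\beta(u,\dots,u,\cdot)\in\fg$ for all $u\in V$. Then $\beta=0$.
\end{lem}

\begin{proof}
After polarizing and fixing $k-2$ arguments, we may assume $k=2$. We use the classical computation from conformal geometry. By \eqref{e.g}, there is a $b\in V$ such that $\beta(u,\cdot)-\langle b,u\rangle\Id$ is skew-symmetric for all $u$. Then
$$\beta(u,v)=\langle b,u\rangle v+\langle b,v\rangle u-\langle u,v\rangle b.$$
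Indeed, pairing the difference of the two sides with $w$ gives a trilinear form that is symmetric in $(u,v)$ and skew-symmetric in $(v,w)$, hence zero.

If $b\neq0$, choose $v\in\hat C$ with $\langle b,v\rangle\neq0$. Since $v$ and $\beta(u,v)$ lie in $T_v\hat C$, the formula shows that every $u\in V$ lies in $T_v\hat C+\mbC b$. This is impossible, as $\hat C$ has codimension $a+2$. So $b=0$ and $\beta=0$.
\end{proof}

\subsection{The singular hyperplane section}

Let $Z\subset S$ be the closure of $\Phi(V)$. It is the nodal section in the list of \cite[Proposition 8.2]{LM}, and it is Euler-symmetric in the sense of \cite{FH}. We need only the following properties.

\begin{lem}\label{l.Z}\leavevmode
\begin{enumerate}
\item The varieties $Z$ and $X$ have the same Hilbert polynomial.
\item The variety $Z$ is singular.
\item For $A\in V$ and $v\in\hat C$, the map $\Phi$ sends $A+\mbC v$ isomorphically onto an open subset of a projective line.
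\end{enumerate}
\end{lem}

\begin{proof}
(i) In coordinates $[s:A:B:u]$, consider the divisor $\{\tr A=0\}$ on $S$. Its class generates $\Pic(S)$, so it is reduced and irreducible. It meets the chart $S\cap\{s\neq0\}=\Phi(J)$ in $\Phi(V)$, so it equals $Z$. Thus $Z$, like $X$, is a scheme-theoretic hyperplane section of $S$.

(ii) If $\det B\neq0$, then \eqref{e.com} gives $\Phi(\com B/\det B)=[\det B:\com B:B:1]$. Hence reversing the order of the four coordinates preserves $S$, and
$$B\longmapsto[\det B:\com B:B:1]$$
is an isomorphism of $J$ onto $S\cap\{u\neq0\}$. In this chart the ideal of $Z$ is generated by the quadratic form $\tr(\com B)$. So $Z$ is singular at $B=0$.

(iii) We have $\com v=0$, and so $\det v=0$. Since $\com$ is quadratic, $\com(A+zv)$ has degree at most $1$ in $z$. The same holds for $\det(A+zv)$ by \eqref{e.det}.
\end{proof}

\section{Proof of Theorem~\ref{t.main} via the singular hyperplane section}

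\subsection{The VMRT of the central fiber}

Let $\pi\colon\mcX\to\Delta$ be a smooth projective family over a disc with $\mcX_t\simeq X$ for $t\neq0$, and put $M=\mcX_0$. The family is differentiably trivial, so $H^2(\mcX,\mbZ)=H^2(\mcX_t,\mbZ)=\mbZ h$ for all $t$, where $h$ is the hyperplane class of $X$. The class of a $\pi$-ample bundle is a positive multiple of $h$, and $c_1(M)=(2a+1)h$. Hence $M$ is Fano and $\Pic(M)=\mbZ L$, with $L$ ample of class $h$. By Riemann--Roch,
\begin{equation}\label{e.chi}
\chi(M,L^m)=\chi(X,\mcO(m))\ \text{ for all }m,\qquad\chi(M,T_M)=\chi(X,T_X).
\end{equation}

A \emph{line} will mean a rational curve of $h$-degree $1$ in a fiber of $\pi$. Let $\mcU\to\mathcal K$ be the universal $\mbP^1$-bundle over the normalized space of lines, let $\mu\colon\mcU\to\mcX$ be the evaluation map, and put $\mcU_y=\mu^{-1}(y)$. A cycle of degree $1$ cannot break, so $\mu$ is projective. We use four standard results on minimal rational curves, in which $x$ is a general point of $M$.
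\begin{enumerate}[label={\rm(R\arabic*)}]
\item All lines through $x$ are free, and $\mu$ is smooth over a neighborhood of $x$ in $\mcX$ (\cite[Section II.3]{Kol}; \textit{cf.} \cite[Proposition 4]{HM98}).
\item The lines through $x$ are immersed at $x$, and their tangent directions define a finite morphism $\tau_x\colon\mcU_x\to\mbP T_xM$ (\cite[Theorems 3.3 and 3.4]{Keb}). Its image $\mcC_x$ is the VMRT.
\item Suppose that $\mcC_x$ is irreducible, with linear span $\mbP W_x$, and that its tangent lines at smooth points span $\wedge^2W_x$. Then the distribution $W$ is integrable, and as $M$ has Picard number $1$, this forces $W_x=T_xM$ (\cite[Propositions 2.2 and 2.4]{Hw01}, after \cite{HM98}).
\item A general member of a covering family of lines on $M$ avoids any given closed subset of codimension at least $2$ (\cite[Proposition II.3.7]{Kol}).
\end{enumerate}

The next statement is due to \cite{KP} and \cite{CFL}. As there, the proof follows the method of \cite{HM98}.

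\begin{prop}\label{p.VMRT}
Assume $\mbA\neq\mbC$. For general $x\in M$, the map $\tau_x$ is an embedding, and there is a linear isomorphism $V\simeq T_xM$ taking $C$ onto $\mcC_x$.
\end{prop}

\begin{proof}
By (R1), $\mu$ is smooth and projective over a ball around $x$ in $\mcX$. This ball contains general points $y$ of nearby fibers, for which $\mcU_y\simeq C$. So $\mcU_x$ is a smooth deformation of $C$. In particular it is irreducible, and $M$ has exactly one covering family of lines.

Let $H$ be the relative cotangent bundle of $\mcU\to\mathcal K$. It restricts to $\mcO(1)$ on $\mcU_y\simeq C$, and by (R2) it restricts to the ample bundle $\tau_x^*\mcO(1)$ on $\mcU_x$. Chern classes are constant in the family, so $\mcU_x$ is Fano with $-K_{\mcU_x}=iH$. If $a=4$ or $8$, then $\mcU_x\simeq C$ by Theorem~\ref{t.HM}. If $a=2$, then $\mcU_x$ is a threefold with $-K=2H$ and $H^3=6$. The only such Fano threefolds are $\mbP T^*_{\mbP^2}$ and $(\mbP^1)^3$ (\cite[Theorem 3.3.1]{IP}), and $b_2(\mcU_x)=2$, so again $\mcU_x\simeq C$.

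As $\Pic(C)$ is torsion-free, this isomorphism takes $H$ to $\mcO(1)$. Since $H^0(C,\mcO(1))=V^*$, the morphism $\tau_x$ is induced by a linear map $p\colon V\to T_xM$, whose image is $W_x$. By Lemma~\ref{l.tangent}, the tangent lines along any dense open subset of $C$ span $\wedge^2V$. Applying $\wedge^2p$, we see that the tangent lines of $\mcC_x$ span $\wedge^2W_x$. So $p$ is surjective by (R3), and it is bijective because $\dim V=\dim M$.
\end{proof}

\subsection{Reduction to a compactification of $V$}

The dimension count in the next proof is that of \cite{Par, KP}. The use of homotheties to straighten the lines is taken from \cite[Proposition 5.4]{FH}.

\begin{prop}\label{p.flat}
Assume $\mbA\neq\mbC$ and $M\not\simeq X$. Then there is an algebraic open embedding $j\colon V\to M$ such that every line meeting $j(V)$ is the closure of $j(A+\mbC v)$ for some $A\in V$ and $v\in\hat C$.
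\end{prop}

\begin{proof}
Fix a general $x\in M$, and identify $(T_xM,\mcC_x)$ with $(V,C)$. Let $\fh\subset\aut(M)=H^0(M,T_M)$ be the subalgebra of vector fields vanishing at $x$. Automorphisms of $M$ preserve lines, so the isotropy representation is a homomorphism $\rho\colon\fh\to\fg$.

We first show that $\rho$ is injective (\textit{cf.} \cite[Proposition 1.2.1]{HM05}). Otherwise some vector field has the form $\xi(y)=\beta(y,\dots,y)+O(|y|^{k+1})$ in coordinates centered at $x$, where $\beta\neq0$ is symmetric and $k$-linear with $k\geq2$. Near $x$, the punctured cones $\hat{\mcC}_y$ form a submanifold of $T_M$ that is submersive over $M$. The lift $(\xi(y),d\xi_y(v))$ of $\xi$ to $T_M$ is tangent to it. Given $u\in V$ and $v\in\hat C$, evaluate the lift at points $(\varepsilon u,v_\varepsilon)$ of this submanifold tending to $(0,v)$, and divide by $\varepsilon^{k-1}$. The limit is $(0,k\beta(u,\dots,u,v))$, so $\beta(u,\dots,u,v)\in T_v\hat C$. This contradicts Lemma~\ref{l.prolong}.

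On a Fano manifold, $H^q(T)=0$ for $q\geq2$ by Nakano's vanishing theorem. So \eqref{e.TX}, \eqref{e.g} and \eqref{e.chi} give $h^0(T_M)-h^1(T_M)=n+\dim\fg-1$. Moreover $h^1(T_M)\geq1$, since otherwise $M$ would be isomorphic to the nearby fibers. Hence
$$n+\dim\fg\ \leq\ \dim\aut(M)\ \leq\ n+\dim\fh\ \leq\ n+\dim\fg.$$
It follows that $\rho$ and the evaluation map $\aut(M)/\fh\to V$ are isomorphisms.

Let $E=\rho^{-1}(\Id)$. Then $\ad E$ is zero on $\fh$ and the identity on $\aut(M)/\fh$. So $\aut(M)=\fh\oplus\fv$, where $\fv$ is the eigenspace for the eigenvalue $1$, and evaluation at $x$ identifies $\fv$ with $V$. As $2$ is not an eigenvalue, $\fv$ is abelian. The group $\Aut(M)$ is linear algebraic because $M$ is Fano, and the relation $[E,\xi]=\xi$ makes each $\xi\in\fv$ nilpotent in a faithful representation. Thus $\exp(\fv)$ is an algebraic subgroup isomorphic to $\mathbb G_a^n$. Its stabilizer at $x$ is finite, hence trivial. Therefore $j(v)=\exp(v)\cdot x$ is an open embedding. On $j(V)\simeq V$, the group $\exp(\fv)$ acts by translations and $\exp(\mbC E)$ acts by homotheties.

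The homotheties fix every tangent direction at $x$. As $\tau_x$ is injective, they preserve every line through $x$. Such a line is therefore the closure of $j(\mbC v)$, where $[v]\in C$ is its tangent direction. Translating gives all the lines that meet $j(V)$.
\end{proof}

\subsection{The central fiber as a hyperplane section}

\begin{prop}\label{p.identify}
Assume $\mbA\neq\mbC$ and $M\not\simeq X$. Then $M\simeq Z$.
\end{prop}

\begin{proof}
Consider the dominant rational map $\phi=\Phi\circ j^{-1}\colon M\dashrightarrow Z$. Since $\Pic(M)=\mbZ L$, its homogeneous coordinates are sections of some $L^d$ whose common zero locus has codimension at least $2$. A general line $\ell$ of the covering family meets $j(V)$, and it avoids this locus by (R4). By Proposition~\ref{p.flat} and Lemma~\ref{l.Z}(iii), $\phi$ maps $\ell$ birationally onto a projective line. Hence $d=\deg(L^d|_\ell)=1$.

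Let $R=\bigoplus_mR_m$ be the homogeneous coordinate ring of $Z$. As $\phi$ is dominant and $d=1$, pullback is an injective homomorphism of graded rings
$$\phi^*\colon R\longrightarrow\bigoplus_{m\geq0}H^0(M,L^m).$$
For large $m$, Lemma~\ref{l.Z}(i), equation~\eqref{e.chi} and Serre vanishing give
$$\dim R_m=\chi(X,\mcO(m))=\chi(M,L^m)=h^0(M,L^m).$$
So $\phi^*$ is bijective in all large degrees. Since $L$ is ample, we conclude that $M\simeq\Proj\bigoplus_mH^0(M,L^m)\simeq\Proj R=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Any two points of a connected base are joined by a chain of holomorphic discs. So it suffices to treat a family over a disc with one fiber isomorphic to $X$. By \eqref{e.TX} and semicontinuity, the points $t$ with $H^1(\mcX_t,T_{\mcX_t})\neq0$ form a closed discrete set. Its complement is connected, and by Kodaira--Spencer theory the isomorphism class of the fiber is locally constant there. So all fibers over the complement are isomorphic to $X$. Restricting to a small disc around each remaining point, we are reduced to proving $M\simeq X$ for a family $\pi$ as above.

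If $\mbA=\mbC$, then $M$ is a Fano fivefold with $\Pic(M)=\mbZ L$, $-K_M=3L$ and $L^5=16$. By Mukai's classification \cite{Muk, Mel}, every such manifold is a smooth hyperplane section of $\Lag(3,6)$. Thus $M\simeq X$.

If $\mbA\neq\mbC$ and $M\not\simeq X$, then $M\simeq Z$ by Proposition~\ref{p.identify}. But $M$ is smooth, while $Z$ is singular by Lemma~\ref{l.Z}(ii). Hence $M\simeq X$ in all cases.
\end{proof}

\end{document}
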